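\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\imm}{\rightsquigarrow}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\GL}{\mathrm{GL}}

\title{Ultralimits and the space of all translation structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper's immersive topology is defined on the space of all pointed translation surfaces, with no restriction on topological type or completeness. He showed that it is Hausdorff and second countable, that the surfaces containing a given disk about the basepoint form a compact set, and that basepoint change and the affine action are continuous. We give a short, self-contained proof of these theorems. The main step identifies the limit of a family of surfaces with a component of the thick part of its metric ultralimit.
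\end{abstract}

\maketitle

\section{Introduction}

A \emph{translation surface} is a surface whose charts to the plane differ by translations. Examples include flat tori, Abelian differentials with their zeros removed, and unfoldings of irrational polygonal billiard tables. To take limits in which the topological type changes, Hooper \cite{H13} placed all pointed translation surfaces in one space and gave it the \emph{immersive topology}. For a use of this topology on families of infinite type, see \cite{K}.

The purpose of this article is to simplify the proof that this space is Hausdorff and second countable, and that a lower bound on the injectivity radius at the basepoint yields compactness. The only earlier proof we know is Hooper's. It rests on a separate theory of translation structures on the disk \cite{H18}, and then passes to quotients. It has three main parts:
\begin{itemize}
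\item Second countability comes from approximating disks by unions of rational rectangles.
\item The Hausdorff property of the total space comes from a Disjointness Theorem, which is proved using the ``fusion'' of two surfaces.
\item Compactness comes from the compactness theorem for disks, a diagonal extraction of lifts of the basepoint, and a proof that the limiting lifts form the orbit of a deck group.
\end{itemize}
We need none of these, and we use no result of \cite{H13} or \cite{H18}. We write down the limit surface directly, and prove one lemma that says which plane paths lift to it. Hooper's Embedding and Disjointness Theorems come out at the end, in a few lines.

Several ideas are borrowed. The definitions and the statements in \S\ref{s:results} are Hooper's, apart from the easy addendum on metrizability and local compactness. The separating sets in Proposition \ref{p:hausdorff} are his too, and parts (b) and (c) of Lemma \ref{l:free} adapt arguments from \cite[\S 9]{H13}. Ultralimits of metric spaces go back to van den Dries and Wilkie \cite{DW}, following Gromov. Morzadec \cite{M} applied them to degenerating half-translation structures on a fixed compact surface. Testing a limit along curves is classical in the theory of Carath\'eodory kernels: compare Trohim\v{c}uk's admissible curves, described in \cite[\S 2]{EM}, and see also \cite{BP}. Our encoding of a surface by Lipschitz functions is modelled on Wijsman's encoding of a closed set by its distance function. A different topology, of Gromov--Hausdorff type, is used in \cite{BRV} for surfaces with discrete cone points.

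Sections \ref{s:structures} and \ref{s:topologies} contain the definitions, \S\ref{s:results} the main results, and \S\ref{s:approach} the convergence criterion behind them. A guide to the proofs is given in \S\ref{s:outline}.

\section{Translation structures}\label{s:structures}

\subsection{Moduli space and total space}
Translation surfaces are connected, Hausdorff and without boundary. They have no cone points and need not be complete. A \emph{local translation} is a continuous map, from a subset of one translation surface to another, which near each point is given in charts by a translation. Two local translations on a connected set coincide if they agree at one point.

Let $\sM$ be the set of isomorphism classes of translation surfaces $S$ with a basepoint $o=o_S$. Let $\sE$ be the set of isomorphism classes of pairs $(S,s)$, where $S$ is pointed and $s\in S$. An isomorphism of pointed surfaces is unique when it exists, so the fiber of the projection $\pi:\sE\to\sM$ over $S$ is $S$ itself. We write $S^s$ for $S$ with its basepoint moved to $s$. For $A\in\GL(2,\R)$, the surface $AS$ is obtained by postcomposing the charts of $S$ with $A$.

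\subsection{Two radii}
Let $d$ be the flat path metric on $S$, and let $B_a\subset\R^2$ be the open ball of radius $a$ with center and basepoint $0$. For $x\in S$, let $r(x)$ be the largest $a\in(0,1]$ for which some local translation $B_a\to S$ sends $0$ to $x$. We denote this map by $v\mapsto x+v$. It does not increase distances. Let $e(x)>0$ be the largest $a\le r(x)$ such that it preserves distances on $B_a$. We have
\begin{gather}
(x+u)+v=x+(u+v)\quad\text{if } |u|+|v|<r(x),\label{e:add}\\
d(x,y)<a\le r(x)\quad\Longrightarrow\quad y=x+v\text{ for some } v\in B_a.\label{e:onto}
\end{gather}
The second statement holds because a path from $x$ of length less than $a$ is the image of a path in $B_a$. It follows that $r$ and $e$ are $1$-Lipschitz, and that $v\mapsto x+v$ is an isometry from $B_{e(x)}$ onto the open ball of radius $e(x)$ about $x$.

\section{Immersions and topologies}\label{s:topologies}

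An \emph{open disk} is a subset of a pointed translation surface that contains the basepoint and is homeomorphic to $B_1$. By invariance of domain it is open, so it is itself a pointed translation surface. A \emph{closed disk} is a subset $D$ homeomorphic to $\bar B_1$ whose interior $D^\circ$ contains the basepoint. An \emph{immersion} $\iota:A\imm S$ of a disk is a local translation preserving basepoints. It is unique if it exists. We write $A\emb S$ if it exists and is injective.

The \emph{immersive topology on $\sM$} is generated by the sets
\begin{align*}
\sM_{\imm}(D)&=\{S: D\imm S\}, &
\sM_+(D,V)&=\{S:\exists\,\iota:D\imm S,\ o_S\in\iota(V)\},\\
\sM_{\not\imm}(U)&=\{S: U\not\imm S\}, &
\sM_-(D,K)&=\{S:\exists\,\iota:D\imm S,\ o_S\notin\iota(K)\}.
\end{align*}
Here $D$ is a closed disk, $U$ is an open disk, $V\subset D^\circ$ is open, and $K\subset D$ is closed. The \emph{immersive topology on $\sE$} is generated by the preimages of these sets under $\pi$, together with the sets
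$$\sE_+(D,V)=\{(S,s):\exists\,\iota:D\imm S,\ s\in\iota(V)\}.$$

\section{Main results}\label{s:results}

The following theorems are the results of \cite[\S 4]{H13}. We omit the corollary on affine automorphisms given there, which is a formal consequence of them.

\begin{theorem}\label{t:main}
The spaces $\sM$ and $\sE$ are Hausdorff and second countable. In addition, both are metrizable and $\sM$ is locally compact.
\end{theorem}

\begin{theorem}[Continuity]\label{t:continuity}
The following maps are continuous.
\begin{enumerate}
\item[(a)] For an open disk $U$, the map $\{S:U\imm S\}\times U\to\sE$ given by $(S,x)\mapsto(S,\iota_S(x))$, where $\iota_S:U\imm S$.
\item[(b)] The map $\sE\to\sM$ given by $(S,s)\mapsto S^s$, and the maps
$$\big((S,s),(S,t)\big)\mapsto(S^s,t)\quad\text{and}\quad\big((S,s),(S^s,t)\big)\mapsto(S,t)$$
from the evident subspaces of $\sE\times\sE$ to $\sE$.
\item[(c)] The actions $\GL(2,\R)\times\sM\to\sM$ and $\GL(2,\R)\times\sE\to\sE$.
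\end{enumerate}
\end{theorem}

\begin{theorem}[Compactness]\label{t:compact}
For every open disk $U$, the set $\{S\in\sM:U\emb S\}$ is compact.
\end{theorem}

\section{General approach}\label{s:approach}

Until second countability is known, sequences do not suffice. We therefore use families indexed by a set carrying an ultrafilter $\omega$. All limits are taken along $\omega$. \emph{Almost all $i$} means all $i$ in some member of $\omega$, and a family need only be defined for almost all $i$. Thus a property either holds for almost all $i$ or fails for almost all $i$.

We use the standard dictionary \cite[Ch.~I]{B}, in which the index set and $\omega$ are arbitrary. A space is compact if and only if every family converges, and Hausdorff if and only if limits are unique. A map is continuous if and only if it preserves limits. A set is open if and only if it contains almost all terms of every family converging to one of its points. Convergence can be tested on a subbasis.

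Call a family $(S_i)$ in $\sM$, with basepoints $o_i$, \emph{noncollapsing} if $\lim e(o_i)>0$. Consider the families of points $x_i\in S_i$ with $\lim e(x_i)>0$, and identify $(x_i)$ with $(y_i)$ when $\lim d(x_i,y_i)=0$. Let $X$ be the set of classes $[x_i]$, and put
$$\bar d([x_i],[y_i])=\lim d(x_i,y_i),\qquad \bar e([x_i])=\lim e(x_i).$$
Then $\bar d$ is a metric with values in $[0,\infty]$, and $\bar e$ is $1$-Lipschitz. For $x=[x_i]$ and $|v|<\bar e(x)$, set $\phi_x(v)=[x_i+v]$.

\begin{lemma}\label{l:atlas}
The maps $\phi_x$ are well defined, and their inverses form a translation atlas on $X$.
\end{lemma}

For a noncollapsing family, let $S_\omega\in\sM$ be the connected component of $X$ containing $o=[o_i]$, with this basepoint.

\begin{theorem}[Convergence]\label{t:conv}
A family $(S_i)$ converges in $\sM$ if and only if it is noncollapsing, and its limit is then $S_\omega$. In that case, for $s_i\in S_i$ and $s\in S_\omega$, we have $(S_i,s_i)\to(S_\omega,s)$ in $\sE$ if and only if $s=[s_i]$.
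\end{theorem}

\section{Outline of the proofs}\label{s:outline}

In \S\ref{s:paths} we reduce immersions of disks to lifts of paths, and show that $\sM$ is Hausdorff. In \S\ref{s:limit} we prove Lemma \ref{l:atlas} and Theorem \ref{t:conv}, which shows that $\sE$ is Hausdorff. Theorems \ref{t:continuity} and \ref{t:compact} are deduced in \S\ref{s:operations} and \S\ref{s:compact}, and the rest of Theorem \ref{t:main} in \S\ref{s:countable}. The final section, on embeddings, is not needed for the main results.

\section{Paths and immersions}\label{s:paths}

\subsection{Lifts}
A \emph{lift} of a continuous path $\gamma:[0,1]\to\R^2$ is a path $c$ in $S$ such that, for each $t_0$,
$$c(t)=c(t_0)+\big(\gamma(t)-\gamma(t_0)\big)\quad\text{for $t$ near $t_0$}.$$
Every path in $S$ is a lift of a plane path, and local translations send lifts to lifts. Two lifts of $\gamma$ that agree at one time agree at all times, since the set of such times is open and closed. By \eqref{e:add}, if $c$ is a lift of $\gamma$ and $u:[0,1]\to\R^2$ is continuous, then
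\begin{equation}\label{e:push}
|u(t)|<r(c(t))\text{ for all }t\quad\Longrightarrow\quad c+u\text{ is a lift of }\gamma+u.
\end{equation}

Let $\sP$ be the space of plane paths starting at $0$, with the supremum norm. It is separable. We say that $\gamma\in\sP$ \emph{lifts to $S$} if it has a lift $c$ starting at $o$. We then write
$$o\gamma=c(1),\qquad \rho(S,\gamma)=\min_t r(c(t))>0.$$
If $\gamma$ does not lift to $S$, we put $\rho(S,\gamma)=0$. By \eqref{e:push}, the function $\rho(S,\cdot)$ is $1$-Lipschitz on $\sP$, and
\begin{equation}\label{e:end}
\|\gamma'-\gamma\|<\rho(S,\gamma)\quad\Longrightarrow\quad o\gamma'=o\gamma+\big(\gamma'(1)-\gamma(1)\big).
\end{equation}

\begin{lemma}\label{l:rigid}
If the same paths lift to $S$ and to $T$, and the same paths lift to loops in $S$ and in $T$, then $S=T$ in $\sM$.
\end{lemma}

\begin{proof}
For paths that lift, $o\gamma=o\gamma'$ holds exactly when $\gamma$, followed by a translate of the reverse of $\gamma'$, lifts to a loop. So $o_S\gamma\mapsto o_T\gamma$ is a well-defined bijection $S\to T$ preserving basepoints. It is a local translation by \eqref{e:end}.
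\end{proof}

\subsection{Disks}
A disk, open or closed, can be replaced by a family of paths.

\begin{lemma}\label{l:disk}
For each disk $A$ there is a continuous map $A\to\sP$, $x\mapsto\gamma_x$, with the following property. We have $A\imm S$ if and only if every $\gamma_x$ lifts to $S$, and the immersion is then $x\mapsto o\gamma_x$.
\end{lemma}

\begin{proof}
Since $A$ is simply connected and locally path connected, it has a developing map, that is, an immersion $\dev:A\imm\R^2$. Since $A$ is homeomorphic to a convex set, there is a continuous $H:A\times[0,1]\to A$ with $H(x,0)=H(o,t)=o$ and $H(x,1)=x$. Put $\gamma_x(t)=\dev H(x,t)$.

If $\iota:A\imm S$, then $\iota\circ H(x,\cdot)$ is a lift of $\gamma_x$ from $o$ to $\iota(x)$. Conversely, suppose that every $\gamma_x$ lifts, and set $\iota(x)=o\gamma_x$. Then $\iota$ preserves basepoints, and \eqref{e:end} gives $\iota(y)=\iota(x)+(\dev y-\dev x)$ for $y$ near $x$.
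\end{proof}

\subsection{Short periods}
For $0<a\le1$, call $x\in S$ \emph{$a$-free} if $r(x)\ge a$ and $x+v\ne x$ whenever $0<|v|<a$. This holds if $e(x)\ge a$. Let $\sN_a$ be the open set $\sM_-(\bar B_a,\bar B_a\smallsetminus B_{a/2})$. It contains every $S$ with $e(o_S)>a$.

\begin{lemma}\label{l:free}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is $a$-free, then $e(x)\ge a/4$.
\item[(b)] If $o_S$ is $a$-free and $\rho(S,\gamma)\ge a$, then every point on the lift of $\gamma$ is $a$-free.
\item[(c)] If $S\in\sN_a$, then $o_S$ is $a$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u,u'\in B_{a/4}$ and $d(x+u,x+u')<|u-u'|$. By \eqref{e:onto}, $x+u'=(x+u)+w$ with $|w|<|u-u'|<a/2$. By \eqref{e:add}, $x+(u+w-u')=x$. This is impossible, since $0<|u+w-u'|<a$.

(b) Let $c$ be the lift and let $0<|v|<a$. By \eqref{e:push}, $c+v$ is a lift of $\gamma+v$, and hence of $\gamma$. It differs from $c$ at time $0$, so it differs from $c$ at all times.

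(c) Clearly $r(o)\ge a$. Suppose that $o+v=o$ with $0<|v|<a$. The least positive integer $n$ with $n|v|\ge a/2$ satisfies $n|v|<a$. Then $o+nv=o$ by \eqref{e:add}, so $S\notin\sN_a$.
\end{proof}

\subsection{The Hausdorff property}
The universal cover $\tilde S$ of $S$ is noncompact, since its developing map to $\R^2$ is open. By the classification of simply connected surfaces, it is homeomorphic to the plane. So each compact subset of $\tilde S$ lies in the interior of a closed disk $D\subset\tilde S$, and the covering map restricts to an immersion $D\imm S$.

\begin{proposition}\label{p:hausdorff}
The space $\sM$ is Hausdorff.
\end{proposition}

\begin{proof}
Let $S\ne T$. By Lemma \ref{l:rigid}, after possibly exchanging $S$ and $T$, one of the two cases below occurs for some $\gamma$ that lifts to $S$. Choose a closed disk $D\subset\tilde S$ whose interior contains the lift of $\gamma$ to $\tilde S$, and let $x$ be the endpoint of that lift.

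\emph{Case 1: $\gamma$ does not lift to $T$.} Then $D^\circ\not\imm T$. The disjoint open sets $\sM_\imm(D)$ and $\sM_{\not\imm}(D^\circ)$ contain $S$ and $T$, respectively.

\emph{Case 2: the same paths lift to $S$ and $T$, and $o_S\gamma=o_S$ but $o_T\gamma\ne o_T$.} By Lemma \ref{l:disk} there is an immersion $j:D\imm T$, and $j(x)=o_T\gamma\neq o_T$. Choose a compact neighborhood $K\subset D^\circ$ of $x$ with $o_T\notin j(K)$. The disjoint open sets $\sM_+(D,K^\circ)$ and $\sM_-(D,K)$ contain $S$ and $T$, respectively.
\end{proof}

\section{The limit surface}\label{s:limit}

\subsection{Charts}

\begin{proof}[Proof of Lemma \ref{l:atlas}]
Let $x=[x_i]$ and $|v|<\bar e(x)$. Since $e$ is $1$-Lipschitz, $\lim e(x_i+v)>0$. By \eqref{e:onto}, any other representative of $x$ has the form $(x_i+u_i)$ with $u_i\to0$, and $(x_i+u_i)+v$ is within $|u_i|$ of $x_i+v$. So $\phi_x$ is well defined.

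The map $\phi_x$ preserves distances, by the definition of $e$. Its image is the whole open ball of radius $\bar e(x)$ about $x$. Indeed, a point of that ball has the form $[x_i+v_i]$ with $\lim|v_i|<\bar e(x)$, and so equals $\phi_x(\lim v_i)$.

Finally, \eqref{e:add} gives $\phi_x(u+v)=\phi_{\phi_x(u)}(v)$ for small $v$. So if $\phi_x(u)=\phi_y(u')$, then $\phi_x(u+v)=\phi_y(u'+v)$ for small $v$. The transition maps are therefore locally translations.
\end{proof}

Each component of $X$ is a connected metrizable surface, and hence is Hausdorff and second countable. In it we have
\begin{equation}\label{e:limit}
[x_i]+v=[x_i+v]\quad\text{for }|v|<\bar e([x_i]).
\end{equation}
The flat metric of a component agrees with $\bar d$ locally, though it need not do so globally.

\subsection{Paths and disks in the limit}
In this subsection $(S_i)$ is noncollapsing and $S=S_\omega$.

\begin{lemma}[Path Lemma]\label{l:path}
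A path $\gamma\in\sP$ lifts to $S$ if and only if $\lim\rho(S_i,\gamma)>0$. In that case, whenever $\gamma_i\to\gamma$ in $\sP$, the path $\gamma_i$ lifts to $S_i$ for almost all $i$, and $o\gamma=[o_i\gamma_i]$.
\end{lemma}

\begin{proof}
Suppose that $\lim\rho(S_i,\gamma)>0$. Choose $a>0$ with $\rho(S_i,\gamma)\ge4a$ and $e(o_i)\ge4a$ for almost all $i$. By Lemma \ref{l:free}(a,b), $e\ge a$ along the lifts $c_i$ of $\gamma$. So $c(t)=[c_i(t)]$ is a point of $X$. On any interval about $t_0$ where $|\gamma(t)-\gamma(t_0)|<a$, we have $c_i(t)=c_i(t_0)+(\gamma(t)-\gamma(t_0))$. By \eqref{e:limit} the same holds for $c$. Thus $c$ is a lift of $\gamma$ to $S$, and $o\gamma=[o_i\gamma]$. If $\gamma_i\to\gamma$, then for almost all $i$ the path $\gamma_i$ lifts to $S_i$ and $d(o_i\gamma_i,o_i\gamma)\le\|\gamma_i-\gamma\|$, by \eqref{e:end}. Hence $o\gamma=[o_i\gamma_i]$.

Conversely, let $c$ be the lift of $\gamma$ to $S$. By compactness, $\bar e>2a$ along $c$ for some $a>0$. Choose $0=t_0<\dots<t_n=1$ so that $|\gamma(t)-\gamma(t_k)|<a$ on each $[t_k,t_{k+1}]$. Suppose that for almost all $i$ we have lifted $\gamma|_{[0,t_k]}$ to a path $c_i$ starting at $o_i$, with $[c_i(t_k)]=c(t_k)$. This is trivial for $k=0$. Then $e(c_i(t_k))>2a$ for almost all $i$, and
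$$c_i(t)=c_i(t_k)+\big(\gamma(t)-\gamma(t_k)\big)$$
continues the lift over $[t_k,t_{k+1}]$, with $e>a$ along the new piece. By \eqref{e:limit}, $[c_i(t_{k+1})]=c(t_{k+1})$. After $n$ steps we obtain $\rho(S_i,\gamma)\ge a$ for almost all $i$.
\end{proof}

\begin{lemma}\label{l:limitdisks}
\leavevmode
\begin{enumerate}
\item[(a)] A closed disk that immerses in $S$ immerses in almost all $S_i$.
\item[(b)] An open disk that immerses in almost all $S_i$ immerses in $S$.
\end{enumerate}
Suppose that a disk $A$ has immersions $\iota:A\imm S$ and, for almost all $i$, $\iota_i:A\imm S_i$. Let $s=[s_i]\in S$.
\begin{enumerate}
\item[(c)] If $x_i\to x$ in $A$, then $\iota(x)=[\iota_i(x_i)]$.
\item[(d)] If $V\subset A^\circ$ is open and $s\in\iota(V)$, then $s_i\in\iota_i(V)$ for almost all $i$.
\item[(e)] If $K\subset A$ is compact and $s\notin\iota(K)$, then $s_i\notin\iota_i(K)$ for almost all $i$.
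\end{enumerate}
\end{lemma}

\begin{proof}
We use the paths $\gamma_x$ of Lemma \ref{l:disk}.

(a) Otherwise, for almost all $i$ there is a point $x_i$ of the disk such that $\gamma_{x_i}$ does not lift to $S_i$. By compactness, $x_i\to x$ for some $x$. But $\gamma_x$ lifts to $S$, which contradicts the Path Lemma.

(b) Call the disk $U$. An immersion $U\imm S_i$ does not decrease $r$, where $r$ is computed in $U$ as a surface in its own right. So $\lim\rho(S_i,\gamma_x)\ge\rho(U,\gamma_x)>0$, and every $\gamma_x$ lifts to $S$.

(c) Apply the Path Lemma to $\gamma_{x_i}\to\gamma_x$.

(d) Write $s=\iota(x)$ with $x+B_a\subset V$. By \eqref{e:onto}, $\iota_i(V)$ contains the open ball of radius $a$ about $\iota_i(x)$. By (c), $d(s_i,\iota_i(x))\to0$.

(e) Otherwise $s_i=\iota_i(x_i)$ with $x_i\in K$ for almost all $i$. Then (c) gives $s=\iota(\lim x_i)\in\iota(K)$.
\end{proof}

\subsection{Convergence}

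\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $(S_i)$ be noncollapsing. By Lemma \ref{l:limitdisks}, with $s_i=o_i$, each of the generating sets of \S\ref{s:topologies} that contains $S_\omega$ contains almost all $S_i$. So $S_i\to S_\omega$.

Conversely, let $S_i\to T$ and choose $0<a<e(o_T)$. Then $T\in\sN_a$, so almost all $S_i$ lie in $\sN_a$. By Lemma \ref{l:free}(a,c), the family is noncollapsing. Hence $S_i\to S_\omega$, and $T=S_\omega$ by Proposition \ref{p:hausdorff}.

Now let $S_i\to S=S_\omega$. If $s=[s_i]$, then $(S_i,s_i)\to(S,s)$ by Lemma \ref{l:limitdisks}(a,d). Conversely, suppose that $(S_i,s_i)\to(S,s)$. Take a closed disk $D\subset\tilde S$ whose interior contains a point $x$ over $s$. For all small $a>0$, the open set $\sE_+(D,x+B_a)$ contains $(S,s)$. So for almost all $i$ there is an immersion $\iota_i:D\imm S_i$ with $d(s_i,\iota_i(x))<a$. Therefore $[s_i]=[\iota_i(x)]$, and this equals $s$ by Lemma \ref{l:limitdisks}(c).
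\end{proof}

In particular, the only possible limit of $(S_i,s_i)$ is $(S_\omega,[s_i])$, so \emph{$\sE$ is Hausdorff}.

\section{Basepoint change and affine actions}\label{s:operations}

\begin{proof}[Proof of Theorem \ref{t:continuity}]
We check that each map preserves limits, using Theorem \ref{t:conv}. Part (a) is then Lemma \ref{l:limitdisks}(c).

(b) Let $(S_i,s_i)\to(S,s)$. The construction of $X$ does not involve basepoints, and $[s_i]=s$ lies in the component $S$ of $X$. So $S_i^{s_i}\to S^s$. Moreover, $(S_i,t_i)\to(S,t)$ and $(S_i^{s_i},t_i)\to(S^s,t)$ are both equivalent to $t=[t_i]$.

(c) Let $A_i\to A$ and $S_i\to S$. Choose $L$ with $\|A_i^{\pm1}\|\le L$ for almost all $i$. The identity map $S_i\to A_iS_i$ is $L$-bi-Lipschitz, and an $a$-free point of either surface is $(a/L)$-free in the other. By Lemma \ref{l:free}(a), the identity changes $e$ by a factor of at most $4L$. So $(A_iS_i)$ is noncollapsing and defines the same topological space $X$ as $(S_i)$. Near $0$, its chart at $x=[x_i]$ is
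$$v\mapsto[x_i+A_i^{-1}v]=\phi_x(A^{-1}v),$$
where addition and $\phi_x$ refer to the original structures. Thus $A_iS_i\to AS$. The condition $s=[s_i]$ is the same for the two families, which gives continuity on $\sE$.
\end{proof}

\section{The compactness theorem}\label{s:compact}

\begin{proof}[Proof of Theorem \ref{t:compact}]
Let $(S_i)$ be a family with embeddings $\iota_i:U\emb S_i$. Choose $a\le1$ with $B_a\emb U$. Every $o_i$ is $a$-free, so the family is noncollapsing and converges to $S_\omega$. By Lemma \ref{l:limitdisks}(b) there is an immersion $\iota:U\imm S_\omega$.

Suppose that $\iota(x)=\iota(y)$, so that $\iota(x)=[\iota_i(y)]$ by Lemma \ref{l:limitdisks}(c). For each open $V\subset U$ containing $x$, Lemma \ref{l:limitdisks}(d) gives $\iota_i(y)\in\iota_i(V)$ for almost all $i$. Since $\iota_i$ is injective, $y\in V$. Thus $y=x$, and $U\emb S_\omega$.
\end{proof}

\section{Second countability}\label{s:countable}

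For $(S,s)\in\sE$ and $\gamma\in\sP$, put
$$\delta(S,s,\gamma)=\min\{\rho(S,\gamma),\,d(o\gamma,s)\},$$
with the value $0$ if $\gamma$ does not lift. Like $\rho$, this is $1$-Lipschitz in $\gamma$, by \eqref{e:end}.

\begin{lemma}\label{l:functions}
For fixed $\gamma$, the function $\rho$ is continuous on $\sM$ and $\delta$ is continuous on $\sE$.
\end{lemma}

\begin{proof}
First, $r$ is continuous on $\sE$. For $0<a\le1$, we have $r(s)\ge a$ exactly when $B_a\imm S^s$. We have $r(s)>a$ exactly when $\bar B_b\imm S^s$ for some $b\in(a,1]$. By Theorem \ref{t:continuity}(b), the first condition is closed and the second is open.

Now let $(S_i,s_i)\to(S,s)$. For the claim about $\rho$ we may take $s_i=o_i$. If $\gamma$ does not lift to $S$, both functions tend to $0$ by the Path Lemma. Otherwise, let $c$ and $c_i$ be the lifts to $S$ and $S_i$. If $t_i\to t$, the Path Lemma applied to the paths $\tau\mapsto\gamma(t_i\tau)$ gives $c(t)=[c_i(t_i)]$. So $r(c_i(t_i))\to r(c(t))$. Taking $t_i$ to minimize $r\circ c_i$ gives $\lim\rho(S_i,\gamma)\ge\rho(S,\gamma)$. Taking $t_i=t$ to minimize $r\circ c$ gives the reverse inequality.

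For $\delta$, put $x=o\gamma$ and $x_i=o_i\gamma$, and let $0<a<\rho(S,\gamma)$. If $|v_i|\le a$ and $v_i\to v$, then $x+v=[x_i+v_i]$, by \eqref{e:end} and the Path Lemma applied to $\tau\mapsto\gamma(\tau)+\tau v_i$. Together with \eqref{e:onto} and $s=[s_i]$, this gives
$$d(x,s)<a\ \Longrightarrow\ \lim d(x_i,s_i)\le a,\qquad \lim d(x_i,s_i)<a\ \Longrightarrow\ d(x,s)\le a.$$
Since $a<\rho(S,\gamma)$ was arbitrary, $\delta(S_i,s_i,\gamma)\to\delta(S,s,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We have shown that both spaces are Hausdorff. Let $\Gamma\subset\sP$ be countable and dense, and define
$$F:\sM\to([0,1]^2)^\Gamma,\qquad F(S)=\big(\rho(S,\gamma),\,\delta(S,o_S,\gamma)\big)_{\gamma\in\Gamma}.$$
The section $S\mapsto(S,o_S)$ is continuous by Theorem \ref{t:conv}, so $F$ is continuous. By the Lipschitz property, $F(S)$ determines $\rho(S,\gamma)$ and $\delta(S,o_S,\gamma)$ for all $\gamma\in\sP$. A path lifts exactly when $\rho>0$, and lifts to a loop exactly when $\rho>0=\delta$. So $F$ is injective by Lemma \ref{l:rigid}. It therefore restricts to a topological embedding of every compact subset of $\sM$.

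By Lemma \ref{l:free}(a,c), the open set $\sN_a$ lies in the compact set $\{S:B_{a/4}\emb S\}$, so it is second countable. The sets $\sN_{1/n}$ cover $\sM$. Hence $\sM$ is second countable and locally compact, and it is metrizable by Urysohn's theorem.

It remains to show that the continuous map
$$G:\sE\to\sM\times[0,1]^\Gamma,\qquad G(S,s)=\big(S,\,(\delta(S,s,\gamma))_{\gamma\in\Gamma}\big)$$
is a topological embedding. Suppose that $G(S_i,s_i)\to G(S,s)$. Then $S_i\to S$, and by the Lipschitz property $\delta(S_i,s_i,\gamma)\to\delta(S,s,\gamma)$ for all $\gamma\in\sP$. Choose $\gamma$ with $o\gamma=s$. Then $\delta(S_i,s_i,\gamma)\to0$ while $\lim\rho(S_i,\gamma)>0$, so $d(o_i\gamma,s_i)\to0$. Hence $[s_i]=[o_i\gamma]=s$, and $(S_i,s_i)\to(S,s)$. Since limits in $\sE$ are unique, $G$ is injective, and we have shown that its inverse is continuous.
\end{proof}

\section{Embeddings}

We close by recovering the three openness statements of \cite[\S 3]{H13}, including the Embedding and Disjointness Theorems.

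\begin{proposition}
Let $D$ be a closed disk, and let $K,K'\subset D$ be disjoint closed sets. The following sets are open:
\begin{gather*}
\{(S,s):\exists\,\iota:D\imm S,\ s\notin\iota(K)\},\\
\{S:\exists\,\iota:D\imm S,\ \iota(K)\cap\iota(K')=\emptyset\},\qquad \{S:D\emb S\}.
\end{gather*}
\end{proposition}

\begin{proof}
The first set is open by Lemma \ref{l:limitdisks}(a,e). For the others, let $S_i\to S$ and $\iota:D\imm S$, so that $\iota_i:D\imm S_i$ exists for almost all $i$. Suppose that $\iota_i(x_i)=\iota_i(y_i)$, and let $x,y\in D$ be the limits of $x_i,y_i$. By Lemma \ref{l:limitdisks}(c), $\iota(x)=\iota(y)$. This shows that the second set is open.

If $\iota$ is injective, then $x=y$. Since $\lim\rho(S_i,\gamma_x)>0$, formula \eqref{e:end} gives
$$\iota_i(x)+(\dev x_i-\dev x)=\iota_i(x)+(\dev y_i-\dev x)$$
for almost all $i$. Since $\lim e(\iota_i(x))>0$ and $\dev$ is injective near $x$, we get $x_i=y_i$ for almost all $i$. So almost all $\iota_i$ are injective.
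\end{proof}

\end{document}
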